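\documentclass[a4paper,12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{rmk}[dfn]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Sm{\mathcal{S}}
\def\D{\mathcal{D}}
\def\Q{\mathcal{Q}}
\def\FX{\mathcal{F}(X)}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Discretization of vector bundles\\ with arbitrary connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed $m$-manifold with $Ricci\geq-(m-1)\kappa g$ and let $X$ be a discretization of $M$ of mesh $\eps$. To every rank $n$ bundle $E$ with a metric connection we attach, by a local construction, a discrete magnetic Laplacian $\Delta_A$ and a potential $V$ on $X$ such that
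\[
c'\gamma(n)^{-1}\lambda_k(X,A,V)\leq\min\{\eps^2\lambda_k(E),1\}\leq c\,\lambda_k(X,A,V)
\]
for $k\leq n|X|$. The constants depend only on $m$ and $\kappa\eps^2$. Nothing is assumed on the curvature of $E$ or on the injectivity radius. The factor $\gamma(n)$ equals $1+\log n$ for $m=2$ and $n^{1-2/m}$ for $m\geq3$, and its order is optimal. When the injectivity radius is bounded below and the curvature of $E$ is bounded, both $\gamma(n)$ and the truncation disappear. This extends a theorem of Mantuano, known for harmonic curvature and for rank one, to all bundles of bounded curvature. Under a bound on the injectivity radius we also remove the potential, again with the optimal dependence on $n$.

\smallskip
\textbf{Mathematics Subject Classification}: 58J50, 53C20, 05C50.

\smallskip
\textbf{Key words}: rough Laplacian, discrete magnetic Laplacian, discretization, eigenvalues, Kato's inequality.
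\end{abstract}

\section{Introduction}

Mantuano proved in \cite{Ma1} that, under lower bounds on the Ricci curvature and the injectivity radius, the eigenvalues of a closed manifold agree up to uniform factors with those of any discretization of fixed mesh. Tiwari \cite{Ti} recently removed the bound on the injectivity radius by weighting the vertices with volumes of balls. That paper attributes the idea of the weights to Mantuano's thesis and to a suggestion of Carron.

\medskip

For the rough Laplacian $\overline\Delta=\nabla^*\nabla$ of a bundle $E$ of rank $n$, the corresponding result is Theorem 3.1 of \cite{Ma2}. It assumes
\[
Ricci\geq-(m-1)\kappa g,\qquad Inj(M)\geq20\eps,\qquad |R^E|\leq k_1,\qquad |d^*R^E|\leq k_2,
\]
and in addition that either $d^*R^E=0$ or $E$ has complex or quaternionic rank one. It provides a twisted Laplacian $\Delta_A$ and a potential $V$ on a discretization $X$ of mesh $\eps$ with
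\begin{equation}\label{old}
c'\lambda_k(X,A,V)\leq\lambda_k(E)\leq c\lambda_k(X,A,V),\qquad k\leq n|X|.
\end{equation}
The constants depend on $m,n,\kappa,k_1,k_2,\eps$. The matrices $A(p,q)$ need not be orthogonal; for flat bundles they are, and $V=0$.

Burago, Ivanov, Kurylev and Lu \cite{BIKL} treat all bundles of bounded curvature over manifolds of bounded sectional curvature. They use parallel transport between the points of an $\eps$-net at distance less than $\rho$, with $\rho$ below the injectivity radius, and obtain convergence of the spectra as $\rho+\eps/\rho\to0$. Their error contains an additive term of order $\rho+\eps/\rho$. At a fixed scale it therefore does not give the order of magnitude of small eigenvalues, as (\ref{old}) does. To our knowledge, (\ref{old}) has remained open outside Mantuano's two cases.

\medskip

In this article we remove every hypothesis except the Ricci bound. Put
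\[
\gamma(n)=1+\log n\quad(m=2),\qquad\qquad\gamma(n)=n^{1-2/m}\quad(m\geq3).
\]
For an arbitrary metric connection we construct orthogonal (or unitary) matrices $A(p,q)$ and a potential $V$ such that
\begin{equation}\label{new}
\frac{c'}{\gamma(n)}\lambda_k(X,A,V)\leq\min\{\eps^2\lambda_k(E),1\}\leq c\lambda_k(X,A,V),\qquad k\leq n|X|,
\end{equation}
with constants depending only on $m$ and $\kappa\eps^2$ (Theorem \ref{main}). The truncation is unavoidable in this generality (Remark \ref{trunc}). If $Inj(M)\geq20\eps$ and $|R^E|\leq k_1$, we obtain (\ref{old}) itself, with no condition on $d^*R^E$ and with constants independent of $n$ (Theorem \ref{bounded}). If $Inj(M)\geq20\eps$, we can also take $V=0$, whether or not $E$ is flat (Theorem \ref{nopot}). The factor lost between the two sides of the comparison has the following order in $n$, and each entry is optimal (Theorem \ref{sharp}).
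\begin{center}
\begin{tabular}{l|c|c}
 & any connection & $|R^E|\leq k_1$\\ \hline
with a potential & $\gamma(n)$ & $1$\\
$V=0$, complex bundles & $\gamma(n)$ & $1$\\
$V=0$, real bundles & $n$ & $n$
\end{tabular}
\end{center}
Only the upper left entry is free of the assumption $Inj(M)\geq20\eps$. As in \cite{Ma2}, these are comparisons at a fixed scale; we do not claim convergence as $\eps\to0$.

\medskip

The use of Neumann eigensections of balls, and of their eigenvalues as a potential, is taken from \cite{Ma2}. So is the scheme of smoothing and discretizing operators, which goes back to \cite{Ch}. In \cite{Ma2} the eigensections are shown to form local frames by pointwise gradient estimates, and these require the assumptions on $R^E$. We use no frames. Instead we show that a ball has at most $n$ small Neumann eigenvalues. Bounds of this kind are a classical use of Kato's inequality (see \cite{Be}); the point here is to find the sharp threshold. The matrices $A(p,q)$ then come from a lemma of linear algebra, applied to the projections of the eigensections of two neighbouring balls on those of a third one.

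\medskip

Section \ref{settings} fixes the notation. Section \ref{comp} proves the two comparison theorems. In Section \ref{removal} the potential is absorbed into the holonomy of short cycles of $X$. Section \ref{optimal} contains the examples which show optimality, and the matrix lemma is proved in the appendix.

\section{Settings}\label{settings}

\subsection{Rough Laplacian}

Throughout, $(M,g)$ is closed and connected, of dimension $m\geq2$, with $Ricci\geq-(m-1)\kappa g$ and $\kappa\geq0$. A \emph{bundle} is a smooth vector bundle $E$ of rank $n\geq1$ over $\K=\R$ or $\C$, with a metric and a compatible connection $\nabla$. Dimensions and multiplicities are counted over $\K$, and ``unitary'' means orthogonal when $\K=\R$. The eigenvalues of $\overline\Delta$ are $\lambda_1(E)\leq\lambda_2(E)\leq\dots$. The condition $|R^E|\leq k_1$ means $|R^E(Y,Z)e|\leq k_1|Y||Z||e|$.

Our statements are scale invariant, so \emph{in the proofs we take $\eps=1$}, except in Section \ref{optimal}. Unless otherwise stated, $C$ denotes a positive constant depending only on $m$ and $\kappa$. It never depends on $n$. We write $a\asymp b$ for $C^{-1}b\leq a\leq Cb$.

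For an open ball $B$, let $|B|$ be its volume and put
\[
\av_Bu=\frac1{|B|}\int_Bu\,,\qquad\|s\|_B^2=\av_B|s|^2 .
\]
The norm $\|s\|$ without a subscript is the usual $L^2$-norm on $M$. We use Kato's inequality $|d|s||\leq|\nabla s|$, the Bishop--Gromov inequality
\begin{equation}\label{BG}
|B(x,R)|\leq C(R/r)^m|B(x,r)|,\qquad0<r\leq R\leq20,
\end{equation}
and Buser's Poincar\'e inequality (\cite{Bu}, \cite[Section 5.6]{SC}). The latter states that, for a ball $B$ of radius $r\leq5$ and a function $u\in H^1(B)$,
\begin{equation}\label{Poinc}
\av_B|u-\av_Bu|^a\leq Cr^a\av_B|du|^a,\qquad a=1,2.
\end{equation}

The space $H^1(B)$ embeds in $L^a(B)$ for some $a>2$ (see \cite{MS}). By Kato's inequality the same holds for sections. With Rellich's theorem on compact subsets of $B$, this shows that $H^1(B,E)\to L^2(B,E)$ is compact. Hence the form $\|\nabla s\|_B^2$ on $H^1(B,E)$ has discrete spectrum
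\[
\mu_1(B)\leq\mu_2(B)\leq\dots,
\]
the Neumann spectrum of $B$. We fix eigensections $\sigma_1,\sigma_2,\dots$ which are orthonormal for $\|\cdot\|_B$. They are smooth in $B$.

\begin{lmm}\label{transfer}
Let $b\subset B$ be balls with radii in $[\rho,5]$, and let $s\in H^1(B,E)$. Then $\|s\|_b$ and $\av_b|s|$ differ from $\|s\|_B$ by at most $C_\rho\|\nabla s\|_B$, where $C_\rho$ depends only on $m$, $\kappa$ and $\rho$.
\end{lmm}

\textbf{Proof}: let $a=\av_B|s|$. By (\ref{Poinc}) and Kato's inequality, $\||s|-a\|_B\leq C\|\nabla s\|_B$. By (\ref{BG}), $\||s|-a\|_b\leq C_\rho\|\nabla s\|_B$. So each of the three quantities is within $C_\rho\|\nabla s\|_B$ of $a$. $\Box$

\subsection{Discretization}

An \emph{$\eps$-discretization} is a maximal $\eps$-separated set $X\subset M$, in which $p$ and $q$ are joined by an edge when $0<d(p,q)<3\eps$. We write $N(p)$ for the set of neighbours of $p$. The balls $B(p,\eps)$ cover $M$ and the graph is connected. As in \cite{Ti}, we use the weights
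\[
w_p=|B(p,\eps)|,\qquad w_{pq}=\min\{w_p,w_q\}.
\]
By (\ref{BG}), the degrees are at most $C$, no point lies in more than $C$ of the balls $B(p,5\eps)$, and $w_p\asymp w_{pq}\asymp|B(p,5\eps)|$ for $q\in N(p)$.

\subsection{Twisted Laplacian}

Let $\FX$ be the space of maps $f:X\to\K^n$, with $\|f\|^2=\sum_pw_p|f(p)|^2$.

\begin{dfn}
A \textbf{discrete connection} $A$ consists of unitary $n\times n$ matrices $A(p,q)$, $q\in N(p)$, with $A(q,p)=A(p,q)^{-1}$. Its \textbf{discrete magnetic Laplacian} is
\[
\Delta_Af(p)=\frac1{w_p}\sum_{q\in N(p)}w_{pq}\big(f(p)-A(q,p)f(q)\big).
\]
A \textbf{potential} is a family of self-adjoint matrices $V(p)\geq0$, $p\in X$.
\end{dfn}

Put $|u|_p^2=\langle V(p)u,u\rangle$. The quadratic form of $\Delta_A+V$ is
\[
\Q_{A,V}(f)=\sum_{\text{edges }pq}w_{pq}|f(q)-A(p,q)f(p)|^2+\sum_pw_p|f(p)|_p^2 .
\]
Its eigenvalues are denoted by $\lambda_k(X,A,V)$, $1\leq k\leq n|X|$, or by $\lambda_k(X,A)$ if $V=0$. By \emph{unit weights} we mean that all $w_p$ and $w_{pq}$ are replaced by $1$. This gives the discrete magnetic Laplacian of \cite{Ma2}.

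A unitary change of basis at each vertex does not affect the spectrum. Given a tree in $X$, such a change makes $A=I$ on its edges. We call this a \emph{tree gauge}.

\section{Comparison of the spectra}\label{comp}

\begin{thm}\label{main}
There exist $c,c'>0$, depending only on $m$ and $\kappa\eps^2$, with the following property. For every $\eps$-discretization $X$ of $M$ and every bundle $E$ of rank $n$, there are a discrete connection $A$ and a potential $0\leq V\leq I$ such that
\[
\frac{c'}{\gamma(n)}\lambda_k(X,A,V)\leq\min\{\eps^2\lambda_k(E),1\}\leq c\lambda_k(X,A,V),\qquad1\leq k\leq n|X|.
\]
Moreover $\eps^2\lambda_{n|X|+1}(E)\geq c'/\gamma(n)$. The matrix $V(p)$ is built from the geometry over $B(p,5\eps)$, and $A(p,q)$ from the geometry over $B(p,5\eps)\cup B(q,5\eps)$.
\end{thm}

\begin{thm}\label{bounded}
Assume also that $Inj(M)\geq20\eps$ and $|R^E|\leq k_1$. Then there are $A$ and $V$, local in the same sense, such that with unit weights
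\[
c'\lambda_k(X,A,V)\leq\eps^2\lambda_k(E)\leq c\lambda_k(X,A,V),\qquad1\leq k\leq n|X|.
\]
Here $c,c'>0$ depend only on $m$, $\kappa\eps^2$ and $k_1\eps^2$. If $E$ is flat, then $V=0$.
\end{thm}

Both theorems come from one construction, whose only input is a lower bound for $\mu_{n+1}$ on balls. We prove such bounds first. The construction involves some choices, such as bases of eigenspaces, and the estimates hold for all of them.

\subsection{Local eigensections}

An eigensection with a small eigenvalue may vanish at some points. The next lemma finds points at which a whole space of eigensections behaves well. It starts from the usual telescoping argument (see \cite{HK}), and then treats large and small scales differently.

\begin{lmm}\label{good}
Let $B=B(z,r)$ with $r\in\{3,5\}$. Let $W$ be the span of $\sigma_1,\dots,\sigma_N$ and let $\Sigma=\mu_1+\dots+\mu_N$. For an integer $J\geq0$ put $\eta_J=\sum_{j=0}^J2^{j(m-2)}$. There is a set $G\subset B(z,1)$ with $|G|\geq\frac12|B(z,1)|$ such that, for all $x\in G$ and all $s\in W$,
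\[
\big||s(x)|-\|s\|_B\big|\leq C\big(\eta_J\mu_N+4^{-J}\Sigma\big)^{1/2}\|s\|_B .
\]
\end{lmm}

\textbf{Proof}: let $\|s\|_B=1$, $x\in B(z,1)$ and $b_j=B(x,2^{-j})\subset B$. By (\ref{BG}), (\ref{Poinc}) with $a=1$ and Kato's inequality, the averages of $|s|$ on $b_j$ and $b_{j+1}$ differ by at most $C2^{-j}\av_{b_j}|\nabla s|$. Summing over $j$ and using Lemma \ref{transfer} for $b_0$, we get
\begin{equation}\label{tele}
\big||s(x)|-1\big|\leq C\sqrt{\mu_N}+C\sum_{j\geq0}2^{-j}\av_{b_j}|\nabla s| .
\end{equation}

The terms with $j\leq J$ add up to $\int_BK|\nabla s|$, where $K=\sum_{j\leq J}2^{-j}|b_j|^{-1}\mathbf 1_{b_j}$. The balls $b_j$ are nested and $|b_i|\geq C^{-1}2^{-im}|B|$. Therefore
\[
\int_BK^2\leq2\sum_{i\leq j\leq J}\frac{2^{-i-j}}{|b_i|}\leq4\sum_{i\leq J}\frac{4^{-i}}{|b_i|}\leq\frac{C\eta_J}{|B|}.
\]
By the Cauchy--Schwarz inequality, these terms contribute at most $C\sqrt{\eta_J\mu_N}$.

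For $j>J$ we use $|\nabla s|\leq h$, where $h^2=\sum_{i\leq N}|\nabla\sigma_i|^2$ and $\|h\|_B^2=\Sigma$. If $d(x,y)<\rho\leq1$, then $|B(y,\rho)|\leq C|B(x,\rho)|$. Hence Fubini's theorem gives
\[
\int_{B(z,1)}\big(\av_{B(x,\rho)}h\big)\,dx\leq C\int_Bh\leq C|B(z,1)|\sqrt\Sigma .
\]
So the function $x\mapsto\sum_{j>J}2^{-j}\av_{B(x,2^{-j})}h$ has mean at most $C2^{-J}\sqrt\Sigma$ on $B(z,1)$. Let $G$ be the set where it is at most twice its mean. This set does not depend on $s$, and (\ref{tele}) gives the claim. $\Box$

\begin{lmm}\label{gap}
There is $C_0=C_0(m,\kappa)\geq1$ such that, on every ball $B$ of radius $3$ or $5$:
\begin{enumerate}
\item[i)] $\mu_{n+1}\geq(C_0\gamma(n))^{-1}$;
\item[ii)] $\mu_1+\dots+\mu_{n+1}\geq C_0^{-1}$;
\item[iii)] if $E$ is real and orientable over $B$, and $\Sigma=\mu_1+\dots+\mu_{n-1}\leq C_0^{-1}$, then $\mu_n\leq C_0\Sigma$.
\end{enumerate}
\end{lmm}

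\textbf{Proof}: apply Lemma \ref{good} with $N=n+1$ and take $x\in G$. Since $\dim E_x=n$, some non-zero $s\in W$ vanishes at $x$. Thus, for every $J$,
\[
1\leq C\big(\eta_J\mu_{n+1}+4^{-J}(\mu_1+\dots+\mu_{n+1})\big).
\]
The choice $J=0$ gives ii). For i), let $J$ be the least integer with $2^{mJ}\geq n+1$. Then both $\eta_J$ and $4^{-J}(n+1)$ are at most $C\gamma(n)$.

We turn to iii). If $n=1$, a unit section over $B$ exists and is parallel, so $\mu_1=0$. Let $n\geq2$, take $N=n-1$ and $J=0$, and define $h$ as in the previous proof. Put
\[
\tau(x)=\min\{|s(x)|:s\in W,\ \|s\|_B=1\}.
\]
This function is locally Lipschitz and $|d\tau|\leq h$. If $C_0$ is large, then $\tau\geq\frac12$ on $G$.

Where $\tau>0$, the vectors $\sigma_1,\dots,\sigma_{n-1}$ span a hyperplane of the fibre. The orientation determines a smooth unit normal $\nu$. For a tangent vector $Y$, the vector $\nabla_Y\nu$ lies in this hyperplane, so
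\[
\tau^2|\nabla_Y\nu|^2\leq\sum_{i<n}\langle\nabla_Y\nu,\sigma_i\rangle^2=\sum_{i<n}\langle\nu,\nabla_Y\sigma_i\rangle^2 .
\]
Hence $\tau|\nabla\nu|\leq h$. The section $\xi=(\tau-\frac14)_+\,\nu$, extended by zero, is locally Lipschitz, with $|\xi|\leq|\sigma_1|$ and $|\nabla\xi|\leq2h$. It is orthogonal to $\sigma_1,\dots,\sigma_{n-1}$, and $|\xi|\geq\frac14$ on $G$. Therefore $\mu_n\leq\|\nabla\xi\|_B^2/\|\xi\|_B^2\leq C\Sigma$. $\Box$

\medskip

Now suppose that $Inj(M)\geq20$. By a theorem of Anderson and Cheeger \cite{AC}, there is $\rho_0=\rho_0(m,\kappa)\in(0,1]$ such that each $z\in M$ is the origin of a chart, defined on the Euclidean ball of radius $\rho_0$, in which $\frac14\delta_{ij}\leq g_{ij}\leq4\delta_{ij}$ as quadratic forms. With Bishop's inequality this gives $w_p\asymp1$. So in this case passing to unit weights changes each eigenvalue by a bounded factor.

Suppose further that $|R^E|\leq k_1$. Trivialize $E$ by parallel transport along the Euclidean rays of the chart. The connection form is then $\omega_x(Y)=\int_0^1R^E_{tx}(x,tY)\,dt$. Viewing sections as $\K^n$-valued functions, we obtain
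\begin{equation}\label{radial}
|\nabla s-ds|\leq Ck_1\rho\,|s|\quad\text{on }B(z,\rho),\qquad\rho\leq\rho_0/2 .
\end{equation}

\begin{lmm}\label{gapbounded}
If $Inj(M)\geq20$ and $|R^E|\leq k_1$, then $\mu_{n+1}(B)\geq C_1^{-1}$ for every ball $B$ of radius $3$ or $5$, where $C_1=C_1(m,\kappa,k_1)\geq1$.
\end{lmm}

\textbf{Proof}: let $z$ be the centre of $B$ and let $b=B(z,\rho)$. Let $s\in H^1(B,E)$ satisfy the $n$ linear conditions $\av_bs=0$ in the above trivialization. Apply (\ref{Poinc}) to each component. By (\ref{radial}),
\[
\|s\|_b\leq C\rho\|ds\|_b\leq C\rho\|\nabla s\|_b+Ck_1\rho^2\|s\|_b .
\]
Fix $\rho\leq\rho_0/2$ with $Ck_1\rho^2\leq\frac12$. Then $\|s\|_b\leq2C\rho\|\nabla s\|_b$, and Lemma \ref{transfer} gives $\|s\|_B^2\leq C_1\|\nabla s\|_B^2$. The max-min principle concludes. $\Box$

\subsection{Construction of the connection and the potential}\label{constr}

Fix a number $\Gamma\geq1$ such that
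\begin{equation}\label{G}
\mu_{n+1}(B)\geq\Gamma^{-1}\quad\text{for every ball $B$ of radius $3$ or $5$.}
\end{equation}
The constants $C$ below do not depend on $\Gamma$. For such a ball let $\ell(B)\leq n$ be the number of eigenvalues $\mu_i(B)<\Gamma^{-1}$. Let $P_B$ be the orthogonal projection onto the span of $\sigma_1,\dots,\sigma_{\ell(B)}$. Let $\pi_Bs\in\K^n$ be the vector of coordinates of $P_Bs$, completed by zeros, so that $|\pi_Bs|=\|P_Bs\|_B$. Finally put
\[
V_B=\diag\big(\min\{\Gamma\mu_i(B),1\}\big)_{1\leq i\leq n}.
\]
Expanding $s\in H^1(B,E)$ in eigensections gives
\begin{equation}\label{spectral}
\|s-P_Bs\|_B^2+\langle V_B\pi_Bs,\pi_Bs\rangle\leq\Gamma\|\nabla s\|_B^2 .
\end{equation}

For $p\in X$ let $B_p=B(p,5)$. For each edge $pq$ let $B_{pq}=B_{qp}$ be the ball of radius $3$ centred at a midpoint of $p$ and $q$. Then
\[
B(p,1)\cup B(q,1)\subset B_{pq}\subset B_p\cap B_q .
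\]
The \emph{local extension} of $u\in\K^n$ at $p$ is the section
\[
u^p=\sum_{i\leq\ell(B_p)}u_i\sigma_i
\]
over $B_p$, formed with the eigensections of $B_p$. The other coordinates of $u$ are discarded.

\begin{dfn}
A potential $V$ is \textbf{admissible} if $V(p)\leq V_{B_p}$ for all $p$ and if, for all $u\in\K^n$,
\begin{align}
\|\nabla u^p\|_{B_p}^2+\sum_{i>\ell(B_p)}|u_i|^2&\leq C|u|_p^2,\label{ad1}\\
\|u^p-P_{B_{pq}}u^p\|_{B_{pq}}^2&\leq C|u|_p^2\qquad(q\in N(p)).\label{ad2}
\end{align}
\end{dfn}

The potential $V(p)=V_{B_p}$ is admissible. Indeed, in this case
\[
|u|_p^2=\Gamma\|\nabla u^p\|_{B_p}^2+\sum_{i>\ell(B_p)}|u_i|^2,
\]
and by (\ref{spectral}) the left side of (\ref{ad2}) is at most $\Gamma\|\nabla u^p\|^2_{B_{pq}}\leq C\Gamma\|\nabla u^p\|^2_{B_p}$. This is the only potential used in this section. A second one is needed in Section \ref{removal}.

Fix an admissible $V$. We have $|u|^2=\|u^p\|_{B_p}^2+\sum_{i>\ell(B_p)}|u_i|^2$. So (\ref{ad1}) and Lemma \ref{transfer} give
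\begin{equation}\label{norm}
\big|\|u^p\|_b-|u|\big|\leq C|u|_p\qquad\text{for }b=B(p,1)\text{ and }b=B_{pq}.
\end{equation}

\begin{lmm}\label{edge}
There is a discrete connection $A$ such that, for every edge $pq$ and all $u,v\in\K^n$,
\[
\Big||v-A(p,q)u|-\|v^q-u^p\|_{B_{pq}}\Big|\leq C\big(|u|_p+|v|_q\big).
\]
\end{lmm}

\textbf{Proof}: let $b=B_{pq}$. Define $n\times n$ matrices by $T_pu=\pi_b(u^p)$ and $T_qv=\pi_b(v^q)$. By (\ref{ad2}) and (\ref{norm}),
\[
\big||T_pu|-|u|\big|\leq C|u|_p\qquad\text{for all }u.
\]
Lemma \ref{matrix}, with $D=CV(p)^{1/2}$, gives a unitary $U_p$ with $|T_pu-U_pu|\leq C|u|_p$ for all $u$. Choose $U_q$ in the same way and put
\[
A(p,q)=U_q^{-1}U_p,\qquad A(q,p)=U_p^{-1}U_q .
\]
Then $|v-A(p,q)u|=|U_qv-U_pu|$. Up to an error $C(|u|_p+|v|_q)$, this equals
\[
|T_qv-T_pu|=\|P_b(v^q-u^p)\|_b .
\]
By (\ref{ad2}), dropping $P_b$ causes an error of the same size. $\Box$

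\medskip

We fix this connection and write $\Q=\Q_{A,V}$.

\subsection{Smoothing operator}

Let $\phi_p=\min\{1,(2-d(p,\cdot))_+\}$ and $\psi_p=\phi_p/\sum_q\phi_q$. Since $\sum_q\phi_q\geq1$, this is a Lipschitz partition of unity with $|d\psi_p|\leq C$.

\begin{dfn}
The \textbf{smoothing operator} $\Sm:\FX\to H^1(M,E)$ is given by $\Sm f=\sum_p\psi_p\,f(p)^p$.
\end{dfn}

\begin{prp}\label{smooth}
For all $f\in\FX$,
\[
\|\nabla\Sm f\|^2\leq C\Q(f),\qquad\|f\|^2\leq C\|\Sm f\|^2+C\Q(f).
\]
\end{prp}

\textbf{Proof}: write $s_p=f(p)^p$ and
\[
e(q)=|f(q)|_q^2+\sum_{p\in N(q)}\big(|f(q)-A(p,q)f(p)|^2+|f(p)|_p^2\big).
\]
Then $\sum_qw_qe(q)\leq C\Q(f)$. On $B(q,1)$, the function $\psi_p$ vanishes unless $p=q$ or $p\in N(q)$. On this ball we therefore have
\begin{align*}
\Sm f-s_q&=\sum_{p\in N(q)}\psi_p(s_p-s_q),\\
\nabla\Sm f&=\sum_{p\in N(q)\cup\{q\}}\psi_p\nabla s_p+\sum_{p\in N(q)}d\psi_p\otimes(s_p-s_q).
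\end{align*}
Lemma \ref{edge} bounds $s_p-s_q$, and (\ref{ad1}) bounds $\nabla s_p$. This gives
\[
\|\nabla\Sm f\|_{B(q,1)}^2+\|\Sm f-s_q\|_{B(q,1)}^2\leq Ce(q).
\]
With (\ref{norm}) we deduce $|f(q)|^2\leq C\|\Sm f\|_{B(q,1)}^2+Ce(q)$. Multiply both estimates by $w_q$ and sum over $q$. $\Box$

\subsection{Discretizing operator}

\begin{dfn}
The \textbf{discretizing operator} $\D:H^1(M,E)\to\FX$ is given by $\D s(p)=\pi_{B_p}(s|_{B_p})$.
\end{dfn}

\begin{prp}\label{discr}
For all $s\in H^1(M,E)$,
\[
\Q(\D s)\leq C\Gamma\|\nabla s\|^2,\qquad\|s\|^2\leq C\|\D s\|^2+C\Gamma\|\nabla s\|^2 .
\]
\end{prp}

\textbf{Proof}: let $f=\D s$, so that $f(p)^p=P_{B_p}s$. By (\ref{spectral}) and $V(p)\leq V_{B_p}$,
\begin{equation}\label{loc}
\|s-f(p)^p\|_{B_p}^2+|f(p)|_p^2\leq\Gamma\|\nabla s\|_{B_p}^2 .
\end{equation}
On $B_{pq}$ write $f(q)^q-f(p)^p=(f(q)^q-s)+(s-f(p)^p)$. Then Lemma \ref{edge} and (\ref{loc}) give
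\[
|f(q)-A(p,q)f(p)|^2\leq C\Gamma\big(\|\nabla s\|_{B_p}^2+\|\nabla s\|_{B_q}^2\big).
\]
Also $\|s\|_{B_p}^2\leq|f(p)|^2+\Gamma\|\nabla s\|_{B_p}^2$. Multiply these estimates and (\ref{loc}) by the weights, and sum. $\Box$

\subsection{Upper bounds}

\begin{lmm}\label{upper}
Let $k\leq n|X|$.
\begin{enumerate}
\item[i)] $\lambda_k(X,A,V)\leq C$.
\item[ii)] If $Inj(M)\geq20$ and $|R^E|\leq k_1$, then $\lambda_k(E)\leq C_2(m,\kappa,k_1)$.
\end{enumerate}
\end{lmm}

\textbf{Proof}: i) holds because $A$ is unitary, $V\leq I$ and the degrees are bounded. For ii), let $\rho=\rho_0/2\leq\frac12$. In the trivialization around $p\in X$, consider the sections $(\rho-d(p,\cdot))_+\,u$ with $u\in\K^n$. By (\ref{radial}) and (\ref{BG}), their Rayleigh quotients are at most $C_2$. The balls $B(p,\rho)$ are disjoint, so these sections span a space of dimension $n|X|$ on which the same bound holds. $\Box$

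\subsection{Conclusion}

\begin{prp}\label{general}
Assume (\ref{G}). Let $V$ be admissible and let $A$ be given by Lemma \ref{edge}. Then $\lambda_{n|X|+1}(E)\geq(C\Gamma)^{-1}$ and, for $k\leq n|X|$,
\[
(C\Gamma)^{-1}\lambda_k(X,A,V)\leq\min\{\lambda_k(E),1\}\leq C\lambda_k(X,A,V).
\]
\end{prp}

\textbf{Proof}: let $L\geq1$ be a common value of the constants in Propositions \ref{smooth} and \ref{discr} and Lemma \ref{upper} i). Put $\lambda=\lambda_k(X,A,V)$.

Suppose $\lambda\leq1/(2L)$. On the span of the first $k$ eigenfunctions of $\Delta_A+V$ we have $\|f\|^2\leq2L\|\Sm f\|^2$. So $\Sm$ is injective there, and min-max gives $\lambda_k(E)\leq2L^2\lambda$. If $\lambda>1/(2L)$, then $1\leq2L\lambda$. This proves the right inequality.

Now let $k$ be any index with $\Gamma\lambda_k(E)\leq1/(2L)$. On the span of the first $k$ eigensections we have $\|s\|^2\leq2L\|\D s\|^2$. So $\D$ is injective there. This forces $k\leq n|X|$, which proves the first claim, and min-max gives $\lambda\leq2L^2\Gamma\lambda_k(E)$. If $k\leq n|X|$ and $\Gamma\lambda_k(E)>1/(2L)$, the same inequality follows from $\lambda\leq L$. As also $\lambda\leq L\Gamma$, the left inequality holds. $\Box$

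\medskip

\textbf{Proof of Theorem \ref{main}}: by Lemma \ref{gap} i), we may apply Proposition \ref{general} with $\Gamma=C_0\gamma(n)$ and $V(p)=V_{B_p}$. $\Box$

\medskip

\textbf{Proof of Theorem \ref{bounded}}: by Lemma \ref{gapbounded}, we may take $\Gamma=C_1$ instead. Lemma \ref{upper} ii) removes the truncation, and $w_p\asymp1$ allows unit weights. If $E$ is flat, it has $n$ independent parallel sections over the contractible ball $B_p$, so $V_{B_p}=0$. $\Box$

\section{Removal of the potential}\label{removal}

Some hypothesis is needed in order to take $V=0$. If $X$ is a tree, or a single point, then $\lambda_1(X,A)=0$ for every $A$. Mantuano's bound on the injectivity radius is enough. In this section all weights are unit weights.

\begin{thm}\label{nopot}
Assume $Inj(M)\geq20\eps$. Let $E$ be any bundle of rank $n$. Put $\beta=\gamma(n)$ if $\K=\C$ and $\beta=n$ if $\K=\R$. There is a discrete connection $A'$, with $A'(p,q)$ built from the geometry over $B(p,101\eps)$, such that
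\[
\frac{c'}\beta\lambda_k(X,A')\leq\min\{\eps^2\lambda_k(E),1\}\leq c\lambda_k(X,A'),\qquad1\leq k\leq n|X|,
\]
where $c,c'>0$ depend only on $m$ and $\kappa\eps^2$.

If $|R^E|\leq k_1$ and the constants may depend on $k_1\eps^2$, then the minimum can be replaced by $\eps^2\lambda_k(E)$, and for $\K=\C$ one can take $\beta=1$.
\end{thm}

We will encode the potential in the holonomy of short cycles. The first lemma provides the cycles.

\begin{lmm}\label{cycles}
Assume $Inj(M)\geq20$. Then $X$ can be partitioned into connected clusters, each lying within graph distance $16$ of one of its vertices and containing two disjoint cycles.
\end{lmm}

\textbf{Proof}: fix $y\in X$. For $1\leq t\leq7$, let $Z_t$ be the set of $p\in X$ such that $B(p,1)$ meets the sphere of radius $t$ about $y$. This sphere is connected because $m\geq2$ and $t<Inj(M)$. So $Z_t$ spans a connected subgraph. Its vertices satisfy $|d(y,p)-t|<1$.

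Take a unit speed geodesic $\zeta:[-7,7]\to M$ with $\zeta(0)=y$; it is minimizing. For each integer $j\in[-7,7]$ choose $p_j\in X$ with $d(p_j,\zeta(j))<1$. Consecutive $p_j$ are equal or adjacent, and $p_i\neq p_{-j}$ for $i,j\geq1$. For $r=1$ and $r=5$, the disjoint connected sets $Z_r$ and $Z_{r+2}$ are thus joined by the two disjoint walks $p_r,p_{r+1},p_{r+2}$ and $p_{-r},p_{-r-1},p_{-r-2}$. This yields a cycle whose vertices satisfy $r-1<d(y,p)<r+3$. The two cycles so obtained are disjoint. Their vertices are within graph distance $8$ of $y$, as one sees by cutting a minimizing geodesic into $8$ equal pieces.

Now take a maximal set $Y\subset X$ whose points are at graph distance greater than $16$ from each other. Assign each vertex to the nearest point of $Y$ in the graph metric, breaking ties by a fixed order on $Y$. The cluster of $y\in Y$ contains every shortest path from any of its vertices to $y$. It contains the graph ball of radius $8$ about $y$ and lies in that of radius $16$. $\Box$

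\medskip

Real bundles present an obstruction, because a rotation which moves one direction also moves a second one. Let $H\geq0$ be a real symmetric matrix with eigenvalues $t_1\leq\dots\leq t_n$, and put $t_0=0$. For $0<\theta\leq1$, call $H$ \emph{$\theta$-balanced} if
\[
t_n\geq\theta\qquad\text{or}\qquad t_{n-1}\geq\theta t_n .
\]

\begin{lmm}\label{balanced}
\begin{enumerate}
\item[i)] If $U\in O(n)$, then $(U-I)^*(U-I)$ is $1$-balanced. A sum of at most $N$ matrices which are $\theta$-balanced is $\theta/N$-balanced.
\item[ii)] Let $0\leq H\leq LI$ with $L\geq1$. If $\K=\R$, assume that $H$ is $\theta$-balanced. Then there are unitary matrices $U_1,U_2$ with
\[
|U_1u-u|^2+|U_2u-u|^2\asymp\langle Hu,u\rangle,
\]
where the constants depend only on $L$ and $\theta$.
\end{enumerate}
\end{lmm}

\textbf{Proof}: i) If $-1$ is an eigenvalue of $U$, then $t_n=4$. Otherwise the non-zero eigenvalues of $(U-I)^*(U-I)$ have even multiplicity. For a sum, let $t$ be the largest eigenvalue of any summand. The top eigenvalue of the sum lies in $[t,Nt]$. Either $t\geq\theta$, or that summand, and hence the sum, has second largest eigenvalue at least $\theta t$.

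ii) If $\K=\C$, take $U_1=\exp(i\sqrt{H/L})$ and $U_2=I$. If $\K=\R$, let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $H$. For $1\leq j<n$, let $O_j$ be a rotation of the plane spanned by $e_j,e_{j+1}$ with $|O_ju-u|^2=(t_j/L)|u|^2$ on that plane. Let $U_1$ be the product of the $O_j$ with $n-j$ odd, and $U_2$ the product of those with $n-j$ even. Then $U_2$ fixes $e_n$. If $t_n\geq\theta$, modify it by setting $U_2e_n=-e_n$. The left side of the claim equals
\[
L^{-1}\sum_{j<n}t_j(u_j^2+u_{j+1}^2),
\]
plus $4u_n^2$ if $t_n\geq\theta$. This is comparable to $\sum_jt_ju_j^2$, since the $t_j$ increase and $H$ is balanced. $\Box$

\begin{lmm}\label{realpot}
Let $\K=\R$, $Inj(M)\geq20$ and $\Gamma=C_0n$. There are $\theta=\theta(m,\kappa)>0$ and an admissible potential $V$ such that each $V(p)$ is $\theta$-balanced.
\end{lmm}

\textbf{Proof}: condition (\ref{G}) holds because $\gamma(n)\leq n$. Write $\mu_i=\mu_i(B_p)$, $V_{B_p}=\diag(v_1,\dots,v_n)$ and $v_0=0$. Let $\theta<1$ be small. If $v_n>\theta$, take $V(p)=V_{B_p}$. Otherwise take
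\[
V(p)=\diag(v_1,\dots,v_{n-1},v_{n-1}).
\]
In both cases $V(p)$ is $\theta$-balanced and $V(p)\leq V_{B_p}$. It remains to check (\ref{ad1}) and (\ref{ad2}) in the second case.

Here $\ell(B_p)=n$ and $\mu_n\leq\theta/(C_0n)$. The ball $B_p$ is contractible, so Lemma \ref{gap} iii) applies and gives
\[
\mu_n\leq C_0(\mu_1+\dots+\mu_{n-1})\leq v_{n-1}.
\]
Hence $\|\nabla u^p\|_{B_p}^2=\sum_i\mu_iu_i^2\leq|u|_p^2$, which is (\ref{ad1}).

Let $b=B_{pq}$. By Lemma \ref{transfer}, $\|u^p\|_b\geq(1-C\sqrt\theta)|u|\geq\frac12|u|$ if $\theta$ is small. Using the sections $u^p$ in the min-max principle on $b$, we get
\[
\mu_n(b)\leq C\mu_n\leq\frac{C\theta}\Gamma\leq\frac1{2\Gamma}
\]
for small $\theta$. Thus $\ell(b)=n$ and $\mu_1(b)+\dots+\mu_n(b)\leq1/(2C_0)$. Lemma \ref{gap} ii) now gives $\mu_{n+1}(b)\geq1/(2C_0)$. Therefore
\[
\|u^p-P_bu^p\|_b^2\leq2C_0\|\nabla u^p\|_b^2\leq C|u|_p^2,
\]
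which is (\ref{ad2}). $\Box$

\medskip

\textbf{Proof of Theorem \ref{nopot}}: if $\K=\C$, take $V(p)=V_{B_p}$ with $\Gamma=C_0\gamma(n)$, or with $\Gamma=C_1$ when $|R^E|\leq k_1$. If $\K=\R$, take $\Gamma$ and $V$ from Lemma \ref{realpot}. Let $A$ be given by Lemma \ref{edge}. By Proposition \ref{general} and Lemma \ref{upper} ii), it suffices to find $A'$ with $\Q_{A',0}\asymp\Q_{A,V}$.

Let $Z$ be a cluster from Lemma \ref{cycles}; it has at most $C$ vertices. Choose a vertex $y\in Z$ and a spanning tree of $Z$, and work in the tree gauge. At least two edges $p_1q_1$ and $p_2q_2$ of $Z$ are not in the tree. Let $t(f)$ be the sum of $|f(p)-f(q)|^2$ over the edges of the tree. Then $|f(p)-f(y)|^2\leq Ct(f)$ for all $p\in Z$. Put $A_j=A(p_j,q_j)$ and
\[
H=\sum_{p\in Z}V(p)+\sum_{j=1,2}(A_j-I)^*(A_j-I).
\]
We have $H\leq CI$. In the real case $H$ is $C^{-1}$-balanced, by Lemma \ref{balanced} i). Let $U_1,U_2$ be given by Lemma \ref{balanced} ii). Since $V\leq I$ and the $A_j$, $U_j$ are unitary,
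\begin{align*}
t(f)+\sum_{p\in Z}|f(p)|_p^2+\sum_j|f(q_j)-A_jf(p_j)|^2
&\asymp t(f)+\langle Hf(y),f(y)\rangle\\
&\asymp t(f)+\sum_j|U_jf(y)-f(y)|^2\\
&\asymp t(f)+\sum_j|f(q_j)-U_jf(p_j)|^2 .
\end{align*}
In each cluster set $A'(p_j,q_j)=U_j$ and $A'(q_j,p_j)=U_j^{-1}$. Keep $A'=A$ on all other edges. Summing over the clusters gives $\Q_{A',0}\asymp\Q_{A,V}$. The clusters depend only on $X$ and have diameter less than $96$ in $M$, which gives the stated locality. $\Box$

\section{Optimality of the estimates}\label{optimal}

The dependence on $n$ cannot be improved, even by a construction which is not local. In the next theorem $M=\R^m/\mathbb Z^m$, $\eps=\frac1{40}$, and $X$ is a fixed $\eps$-discretization. Thus $Inj(M)=20\eps$ and all weights are equal. For $a,b>0$, say that a bundle $E$ is \emph{$(a,b)$-discretized} by a discrete connection $A$ and a potential $V$ if
\[
a\lambda_k(X,A,V)\leq\min\{\eps^2\lambda_k(E),1\}\leq b\lambda_k(X,A,V)\qquad\text{for all }k\leq n|X|.
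\]

\begin{thm}\label{sharp}
There is $c_X>0$, independent of $n$, with the following properties.
\begin{enumerate}
\item[i)] Let $\K=\R$ or $\C$. If every bundle of rank $n$ over $\K$ is $(a,b)$-discretized by some pair $(A,V)$, then $b/a\geq c_X\gamma(n)$.
\item[ii)] If every real bundle of rank $n$ with $|R^E|\leq1$ is $(a,b)$-discretized by some pair $(A,0)$, then $b/a\geq c_Xn$.
\end{enumerate}
\end{thm}

\textbf{Proof}: in this proof the constants may depend on $X$, but not on $n$. Since $b\geq a$, we may assume that $n$ is large. Fix a spanning tree of $X$.

\medskip

i) First let $E$ be trivial, with the trivial connection. Then $\lambda_n(X,A,V)=0$, so $V$ annihilates a frame which is parallel for $A$. Hence $V=0$, and $\Delta_A$ is equivalent to $n$ copies of the combinatorial Laplacian. Taking $k=n+1$ gives $b\geq C^{-1}$.

Next, for any pair $(A,V)$, keep only the edges of the tree in $\Q_{A,V}$. In the tree gauge this shows $\lambda_{n+1}(X,A,V)\geq C^{-1}$. It therefore suffices to find a bundle with $\lambda_{n+1}(E)\leq C/\gamma(n)$, for then $a\leq C/\gamma(n)$.

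Cover $M$ by $n+1$ balls $B(x_j,r)$ with $r=Cn^{-1/m}$. Choose smooth real functions $\chi_j$, supported in these balls, with $\sum_j\chi_j^2=1$. Let $E\subset M\times\K^{n+1}$ be the orthogonal complement of $(\chi_1,\dots,\chi_{n+1})$. Give it the connection obtained by projecting $d$. With $d_j=d(x_j,\cdot)$, put
\[
u_j=\min\Big\{1,\Big(\frac{d_j}r-1\Big)_+\Big\}\quad(m\geq3),\qquad
u_j=\min\Big\{1,\frac{\log_+(d_j/r)}{\log(r^{-1/2})}\Big\}\quad(m=2).
\]
Then $\|u_j\|^2\geq\frac12$. Also $\|du_j\|^2$ is at most $Cr^{m-2}$ if $m\geq3$, and at most $C/\log(1/r)$ if $m=2$. In both cases $\|du_j\|^2\leq C/\gamma(n)$.

Since $u_j\chi_j=0$, each $s=(z_1u_1,\dots,z_{n+1}u_{n+1})$ with $z\in\K^{n+1}$ is a section of $E$. It satisfies
\[
\|\nabla s\|^2\leq\sum_j|z_j|^2\|du_j\|^2\leq\frac C{\gamma(n)}\|s\|^2 .
\]
Hence $\lambda_{n+1}(E)\leq C/\gamma(n)$.

\medskip

ii) On $M\times\R^n$ consider $\nabla=d+t\Omega$ with $t>0$ small, where
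\[
\Omega=\sum_{j<n}\alpha_j\,(e_je_n^*-e_ne_j^*),\qquad\alpha_j=\sqrt2\cos(2\pi jx_1)\,dx_2 .
\]
The curvature tends to $0$ with $t$. The forms $\alpha_j$ are coclosed and orthonormal in $L^2$. For a constant section $u$,
\[
\|\Omega u\|^2=\sum_{j<n}u_j^2+(n-1)u_n^2 .
\]
So $\lambda_{n-1}(E)\leq t^2$ and $\lambda_n(E)\leq(n-1)t^2$.

Now let $s=u+\varphi$, where $u\in\R e_n$ and $\varphi$ has mean zero. Such sections form a space of codimension $n-1$. The forms $d\varphi$ and $\Omega u$ are orthogonal in $L^2$, and $\|\varphi\|\leq\|d\varphi\|/(2\pi)$. For small $t$ we thus have $t\|\Omega\varphi\|\leq\frac12\|d\varphi\|$ and
\[
\|\nabla s\|^2\geq\tfrac14\big(\|d\varphi\|^2+(n-1)t^2|u|^2\big)\geq\tfrac14(n-1)t^2\|s\|^2 .
\]
Therefore $\lambda_n(E)\geq\frac14(n-1)\lambda_{n-1}(E)>0$.

Let $(A,0)$ be a pair which $(a,b)$-discretizes $E$. In the tree gauge, put
\[
H=\sum(A(p,q)-I)^*(A(p,q)-I),
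\]
the sum being over the edges outside the tree. Let $h_1\leq\dots\leq h_n$ be its eigenvalues. Let $y\in X$, and let $\vartheta(f)$ be the sum of $|f(p)-f(q)|^2$ over the edges of the tree. With unit weights,
\[
\Q_{A,0}(f)\asymp\vartheta(f)+\langle Hf(y),f(y)\rangle,\qquad\|f\|^2\asymp\vartheta(f)+|f(y)|^2 .
\]
The value $f(y)$ and the differences along the tree are independent coordinates on $\FX$. So min-max gives $\lambda_j(X,A)\asymp\min\{h_j,1\}\asymp h_j$ for $j\leq n$.

By Lemma \ref{balanced} i), $H$ is $C^{-1}$-balanced. Since $a\lambda_n(X,A)\leq\eps^2(n-1)t^2$, the number $h_n$ tends to $0$ with $t$. For small $t$ we must therefore have $h_n\leq Ch_{n-1}$. Hence
\[
\frac{n-1}4\leq\frac{\lambda_n(E)}{\lambda_{n-1}(E)}\leq\frac ba\cdot\frac{\lambda_n(X,A)}{\lambda_{n-1}(X,A)}\leq C\,\frac ba .\qquad\Box
\]

\begin{rmk}
Let $d(M)$ be the diameter of a closed manifold $M$ as in Section \ref{settings}. With $\eps=2d(M)$ the set $X$ is a point, and Theorem \ref{main} gives
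\[
\lambda_{n+1}(E)\geq\frac{c(m,\kappa\,d(M)^2)}{\gamma(n)\,d(M)^2}
\]
for every bundle of rank $n$. The example in part i) shows that the order in $n$ is optimal here too.
\end{rmk}

\begin{rmk}\label{trunc}
The truncation in Theorem \ref{main} cannot be avoided by allowing unbounded local potentials. Take a large flat $2$-torus and complex line bundles of constant curvature tending to infinity, so that $\lambda_1(E)\to\infty$. Since $\lambda_1(X,A,V)\leq C+V(p)$, a comparison without truncation forces $V(p)\to\infty$ at a given vertex $p$. Now change the connections far from $p$, so that they are flat on a fixed disc. By locality $V(p)$ is unchanged, so $\lambda_{|X|}(X,A,V)\geq V(p)\to\infty$. But $\lambda_{|X|}(E)$ is now bounded by a Dirichlet eigenvalue of the disc.
\end{rmk}

\appendix
\section{Appendix: a matrix lemma}

The following lemma replaces an approximate isometry by an exact one, while keeping the error small in the directions where it was small. Its middle step is a factorization of a quadratic inequality, of the kind given by the matrix Fej\'er--Riesz theorem (see \cite{An}, \cite{DR}). We give a direct proof, valid over both fields.

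\begin{lmm}\label{matrix}
Let $T$ and $D$ be $n\times n$ matrices over $\K$ with $\big||Tu|-|u|\big|\leq|Du|$ for all $u\in\K^n$. Then there is a unitary matrix $U$ with $|Tu-Uu|\leq\sqrt2\,|Du|$ for all $u$.
\end{lmm}

\textbf{Proof}: we may replace $D$ by $(D^*D+\delta I)^{1/2}$ and let $\delta\to0$ at the end, since the unitary group is compact. So we assume that $D$ is invertible. By polar decomposition we may also assume that $T=T^*\geq0$. Put
\[
H=(T-I)(T+I)^{-1},\qquad F=D(T+I)^{-1}.
\]
The matrix $H$ is self-adjoint. For $a=(T+I)u$ we have $\langle Ha,a\rangle=|Tu|^2-|u|^2$ and $|a|^2\geq|Tu|^2+|u|^2$. Hence
\begin{equation}\label{quad}
|\langle Ha,a\rangle|\leq|Du|\,(|Tu|+|u|)\leq\sqrt2\,|Fa|\,|a|\qquad\text{for all }a.
\end{equation}

We claim that $H$ is the self-adjoint part of $YF$ for some matrix $Y$ of operator norm at most $\sqrt2$. These self-adjoint parts form a compact convex set. Its support function at a self-adjoint matrix $Z$ is $\sqrt2\,\tr|FZ|$. By separation, it suffices to prove
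\[
\tr(HZ)\leq\sqrt2\,\tr|FZ|,
\]
and by continuity we may take $Z$ invertible.

Write $FZ=OR$ with $O$ unitary and $R=|FZ|>0$. Let $e_i$ be an orthonormal eigenbasis of the self-adjoint matrix $R^{-1/2}ZR^{-1/2}$, with eigenvalues $z_i$. Put $a_i=R^{1/2}e_i$. Then
\[
Z=\sum_iz_ia_ia_i^*,\qquad z_iFa_i=FZR^{-1/2}e_i=Oa_i .
\]
In particular $|z_i||Fa_i|=|a_i|$. By (\ref{quad}),
\[
\tr(HZ)=\sum_iz_i\langle Ha_i,a_i\rangle\leq\sqrt2\sum_i|a_i|^2=\sqrt2\,\tr R .
\]
This proves the claim.

Thus $YF=H-S$ with $S^*=-S$. The Cayley transform $U=(I-S)^{-1}(I+S)$ is unitary. For $a=(T+I)u$,
\[
(I-S)(Tu-Uu)=(T-I)u-S(T+I)u=(H-S)a=YDu .
\]
Since $|(I-S)v|\geq|v|$ for all $v$, we conclude that $|Tu-Uu|\leq\sqrt2\,|Du|$. $\Box$

\begin{thebibliography}{99}

\bibitem{AC} M. T. Anderson, J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. 35 (1992), 265--281.

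\bibitem{An} T. Ando, \emph{Quadratic inequalities and factorizations of matrices}, RIMS K\^oky\^uroku 1839.

\bibitem{Be} P. B\'erard, \emph{From vanishing theorems to estimating theorems: the Bochner technique revisited}, Bull. Amer. Math. Soc. 19 (1988), 371--406.

\bibitem{BIKL} D. Burago, S. Ivanov, Y. Kurylev, J. Lu, \emph{Approximations of the connection Laplacian spectra}, arXiv:2012.09997.

\bibitem{Bu} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem{Ch} I. Chavel, \emph{Isoperimetric inequalities}, Cambridge University Press, 2001.

\bibitem{DR} M. A. Dritschel, J. Rovnyak, \emph{The operator Fej\'er--Riesz theorem}, arXiv:0903.3639.

\bibitem{HK} P. Haj{\l}asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{MS} P. Maheux, L. Saloff-Coste, \emph{Analyse sur les boules d'un op\'erateur sous-elliptique}, Math. Ann. 303 (1995), 713--740.

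\bibitem{Ma1} T. Mantuano, \emph{Discretization of compact Riemannian manifolds applied to the spectrum of Laplacian}, Ann. Global Anal. Geom. 27 (2005), 33--46.

\bibitem{Ma2} T. Mantuano, \emph{Discretization of vector bundles and rough Laplacian}, arXiv:math/0609595.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

\bibitem{Ti} A. Tiwari, \emph{A weighted discretization of Riemannian manifolds with lower Ricci bounds}, arXiv:2608.02405.

\end{thebibliography}

\end{document}
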